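\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\pc}{\mathrm{PC}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\uc}{\mathbb{S}^1}

\begin{document}

\title[Limit sets of cutpoints in dendritic Julia sets]
{Limit sets of cutpoints in dendritic Julia sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokh proved that in a dendritic Julia set every limit point of a
persistent cutpoint can be approximated by periodic cutpoints. We give a
short, elementary and self-contained proof.
\end{abstract}

\maketitle

\section{Introduction and the main results}\label{s:intro}

For maps of the interval, periodic orbits largely determine where the other
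orbits can accumulate. Two classical theorems make this precise; they use
the following notions.

\begin{dfn}[Limit points and recurrence]
Let $f$ be a continuous self-map of a compact metric space. The
\emph{limit set} $\om(x)$ consists of the limits of all convergent
subsequences of the orbit $x, f(x), f^2(x), \dots$; its elements are the
\emph{limit points} of $x$. If $x\in\om(x)$, then $x$ is \emph{recurrent}.
\end{dfn}

Sharkovskiy \cite{sha64} showed that for a continuous interval map the
closure of the set of periodic points contains every recurrent point (see
also Coven and Hedlund \cite{ch80}). Nitecki \cite{nit80} showed that for a
piecewise-monotone map it contains every limit set. Blokh \cite{blo13}
found counterparts of both theorems for dendrites.

\begin{dfn}[Dendrites and limit points of arc type]\label{d:arc}
A \emph{dendrite} is a locally connected continuum $X$ with more than one
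point and with no simple closed curves. We write $[a,b]$ for the unique arc
joining $a$ to $b$, and $(a,b)=[a,b]\sm\{a,b\}$ for its \emph{interior}.
The points whose removal disconnects $X$ are its \emph{cutpoints}; the
others are its \emph{endpoints}. Given $f:X\to X$, call $b$ a limit point
of $x$ \emph{of arc type} if a subsequence of the orbit of $x$ lies in some
$(a,b)$ and converges to $b$. Such points $b$ form the set $\om^a(x)$. If
$b\in\om^a(b)$, then $b$ is a recurrent point \emph{of arc type}.
\end{dfn}

\begin{thm}[Blokh]\label{t:rec}
For a continuous self-map of a dendrite, every recurrent point of arc type
lies in the closure of the set of periodic points.
\end{thm}

The main theorem of \cite{blo13} is the counterpart of Nitecki's result. It
concerns \emph{topological polynomials} $f:J\to J$, which model complex
polynomials on locally connected Julia sets (see Subsection~\ref{ss:lam}),
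and it covers all limit points, whether of arc type or not.

\begin{dfn}[Periodic and persistent cutpoints]
Let $X\subset J$ be an invariant dendrite, so that $f(X)\subset X$. Denote
by $\pc(X)$ the set of periodic points which are cutpoints of $X$. Call $x$
a \emph{persistent cutpoint} of $X$ if its whole orbit consists of
cutpoints of $X$.
\end{dfn}

\begin{thm}[Blokh]\label{t:main}
Let $f:J\to J$ be a topological polynomial such that $J$ is a dendrite. If
$x$ is a persistent cutpoint of an invariant dendrite $X\subset J$, then
$\om(x)\subset\ol{\pc(X)}$. In particular, $\ol{\pc(J)}$ contains the limit
sets of all persistent cutpoints of $J$, and hence all recurrent persistent
cutpoints.
\end{thm}

\begin{cor}[Blokh]\label{c:meas}
Let $\mu$ be an invariant probability measure of such a map $f:J\to J$.
Then the restrictions of $\mu$ to the set of endpoints and to the set of
cutpoints of $J$ are invariant, and $\mu$-almost every cutpoint lies in
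$\ol{\pc(J)}$.
\end{cor}

The purpose of this paper is to simplify the proofs. The central case of
Theorem~\ref{t:main} is that of a limit point $b$ of arc type. In
\cite{blo13} it is settled by constructing a cycle of continua and
analyzing its position relative to $b$ and to the critical orbits. That
argument imports fixed point theorems for maps which scramble the boundary
and the existence of infinitely many periodic cutpoints in every invariant
subdendrite \cite[Section 7.2]{bfmot}. It also imports the fact that
cutpoints of an invariant continuum are absorbed by the invariant continuum
spanned by its critical points \cite[Section 3]{bopt}.

We need neither this construction nor these results. Our main step,
Lemma~\ref{l:arc}, takes place on a single arc. If $b\notin\ol{\pc(X)}$,
then the iterates which bring points of this arc back near $b$ cannot fold
it. This forces one of them to fix $b$ and to embed a subarc ending at $b$
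properly in itself, which is impossible because the map on the circle is
expanding. Only textbook properties of dendrites are used without proof.

The surrounding steps adapt known ideas. The division into steps is
Blokh's. Lemma~\ref{l:fix} is the one special case of the results of
\cite{bfmot} that we need; we prove it by a classical type of argument with
the cutpoint order (cf.\ \cite{war54,ms77}). Lemma~\ref{l:dir} is a
slightly stronger form of \cite[Lemma 3.2]{blo13} and is related to a
theorem of Mai and Shi \cite[Theorem 2.13]{ms09}; a retraction reduces it
to a familiar interval argument (cf.\ \cite{ch80}). Property
\eqref{e:avoid} below is modeled on Nitecki's observation \cite{nit80} that
the orbit of a nonwandering point outside the closure of the periodic
points avoids the turning points. Finally, Lemma~\ref{l:dense} is an
explicit version of the argument in \cite[Lemma 3.4]{blo13}.

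\section{Preliminaries}\label{s:prel}

\subsection{Dendrites}\label{ss:dend}

We recall some standard facts about a dendrite $X$ (see
\cite[Chapter X]{nad92}). Its non-degenerate subcontinua are dendrites. A
point $v$ separates $u$ from $w$ exactly when $v\in(u,w)$. Thus the
cutpoints are the interior points of arcs, and two arcs which end at an
endpoint $e$ of $X$ share a subarc ending at $e$.

When an arc $[a,b]$ is given, we order it so that $a<b$. We denote by
$r:X\to[a,b]$ the continuous retraction which, for each $v\in[a,b]$,
collapses to $v$ the components of $X\sm\{v\}$ that miss $[a,b]$. If $r$ is
not constant on a connected set $K$, then $r(K)\subset K$. We also put
\[
B=r^{-1}\big((a,b)\big).
\]
This set is open, and $\ol B=B\cup\{a,b\}$. As $a$ slides along the arc to
$b$, the compact sets $\ol B$ decrease to $\{b\}$, so they eventually lie
in any given neighborhood of $b$.

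\subsection{Laminations}\label{ss:lam}

Regard $\uc=\mathbb R/\mathbb Z$ as the boundary of a disk, fix $d\ge2$,
and let $\si(t)=dt$. The following notion goes back to Thurston
\cite{thu09}; we list only those axioms from \cite{blo13} which we use.

\begin{dfn}[Laminations and topological polynomials]
An \emph{invariant lamination} is a closed equivalence relation $\sim$ on
$\uc$ with finite classes, such that distinct classes have disjoint convex
hulls and $\si$ maps each class onto a class. Let $p:\uc\to J=\uc/{\sim}$
be the quotient map. The \emph{topological polynomial} $f:J\to J$ is
defined by $f\circ p=p\circ\si$. A point $y\in J$ is \emph{critical} if
$\si$ is not injective on $p^{-1}(y)$.
\end{dfn}

We always assume that $J$ is a dendrite. The next lemma collects well-known
consequences of the definition.

\begin{lem}\label{l:lam}
A topological polynomial $f:J\to J$ has the following properties.
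\begin{enumerate}
\item There are finitely many critical points, and none is periodic. The
map $f$ is injective near every other point, and on every arc whose
interior contains no critical point.
\item If an iterate $g=f^n$ fixes $e$ and is injective on an arc $[z,e]$,
then $g(z)\notin(z,e)$.
\item If two points of $p^{-1}(v)$ separate points $s,t\notin p^{-1}(v)$ in
$\uc$, then $v\in(p(s),p(t))$. The endpoints of $J$ correspond exactly to
the one-point classes.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A critical class contains a pair $\{t,t+j/d\}$ with $0<j<d$. The chords
spanned by $\{t,t+j/d\}$ and $\{t',t'+j/d\}$ cross when $0<|t-t'|<1/d$, so
there are finitely many critical classes. A periodic class is a finite set
mapped onto itself by an iterate of $\si$, so it is not critical.

If $u\ne v$ and $f(u)=f(v)$, then $p^{-1}(u)$ and $p^{-1}(v)$ contain
points with the same $\si$-image, and these are at least $1/d$ apart.
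Passing to the limit, we see that a point near which $f$ is not injective
is critical. Moreover, for such $u,v$ the map $f$ fails to be locally
injective somewhere in $(u,v)$. Indeed, $f([u,v])$ is either a point or a
dendrite with an endpoint other than $f(u)$, and that endpoint is not
interior to any arc of $f([u,v])$.

(2) Otherwise $g$ is an increasing embedding of $[z,e]$ in itself, and the
points $g^k(z)$ converge to a $g$-fixed point $w$ without reaching it. Take
$t\in p^{-1}(z)$. The distances $\delta_k$ from $\si^{nk}(t)$ to the finite
$\si^n$-invariant set $p^{-1}(w)$ are positive and tend to $0$. But
$\delta_{k+1}=d^n\delta_k$ whenever $\delta_k$ is small enough, a
contradiction.

(3) Two points of $p^{-1}(v)$ divide $\uc$ into two closed arcs, and no
other class meets both. The $p$-images of these arcs are non-degenerate
closed sets which cover $J$ and meet only at $v$. So $v$ is a cutpoint, and
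it separates $p(s)$ from $p(t)$. If instead $p^{-1}(v)$ is one point, then
$J\sm\{v\}$ is the image of an open arc and is connected.
\end{proof}

\subsection{Existence of periodic cutpoints}\label{ss:fix}

To treat both theorems together, we let $f:X\to X$ and $P\subset X$ be as
in one of the following two cases:
\begin{itemize}
\item[(A)] $f$ is any continuous self-map of a dendrite $X$, and $P$ is the
set of its periodic points;
\item[(B)] $f$ is a topological polynomial restricted to an invariant
dendrite $X\subset J$, and $P=\pc(X)$.
\end{itemize}

\begin{lem}\label{l:fix}
In either case, if a component $D$ of $X\sm\{y\}$ contains $f^n(y)$ for
some $n\ge 1$, then $D$ meets $P$.
\end{lem}

\begin{proof}
Put $g=f^n$ and write $u\preceq v$ if $u\in[y,v]$. For $w\ne y$ the set
$\{v:v\succeq w\}$ is closed and the set $\{v:v\succ w\}$ is open. Let
$S=\{z\in D: z\prec g(z)\}$. If $z\in S\cup\{y\}$ and $w\in(z,g(z))$, then
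all $z'\in(z,w)$ close to $z$ satisfy $z'\prec w\prec g(z')$. Hence $S$ is
non-empty and has no maximal element.

Take a maximal chain $L\subset S$. The nested compact sets
$\{v:v\succeq z\}$, $z\in L$, have a common point, so $L$ lies in an arc
starting at $y$. Let $e\in D$ be the supremum of $L$ in this arc. Then
$e\notin S$, since otherwise $L$ could be extended. For $z\preceq z'$ in
$L$ we have $g(z')\succeq z$. Letting first $z'$ and then $z$ tend to $e$
gives $g(e)\succeq e$. Thus $g(e)=e$, which settles case (A).

In case (B), suppose that $e$ is an endpoint of $X$. By
Lemma~\ref{l:lam}(1), applied $n$ times, $g$ is injective on a subarc of
$[y,e]$ ending at $e$. The image of this subarc is an arc of $X$ ending at
$e$, so near $e$ it coincides with $[y,e]$. Hence $g(z)\in(z,e)$ for
$z\in L$ close to $e$, contrary to Lemma~\ref{l:lam}(2). So $e\in\pc(X)$.
\end{proof}

\section{Main results}\label{s:main}

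We first show that, along an arc leading to a limit point outside $\ol P$,
all returning points move in one direction. Recall the notation $r$, $B$
and $<$ from Subsection~\ref{ss:dend}.

\begin{lem}\label{l:dir}
In case {\rm(A)} or {\rm(B)}, let $b\in\om^a(x)\sm\ol P$. Then there is an
arc $[a,b]\subset X$ whose interior contains points $y_1<y_2<\cdots$
converging to $b$, each an iterated image of the preceding one, and such
that for all $n\ge1$
\begin{equation}\label{e:dir}
y\in(a,b),\quad f^n(y)\in B\quad\Longrightarrow\quad r(f^n(y))>y.
\end{equation}
\end{lem}

\begin{proof}
Take the arc from Definition~\ref{d:arc}, shorten it so that $B$ misses
$P$, and select the points $y_k$ from the orbit of $x$. Put
$h_n=r\circ f^n$ for $n\ge 1$. This map has no fixed point $y\in(a,b)$.
Otherwise either $y\in B$ would be a periodic cutpoint, or $f^n(y)$ would
lie in a component of $X\sm\{y\}$ contained in $B$, contrary to
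Lemma~\ref{l:fix}. So either $h_n(y)>y$ throughout $(a,b)$, or $h_n(y)<y$
throughout $(a,b)$. Give $n$ the \emph{sign} $+$ or $-$ accordingly.

Call $n$ a \emph{return time} if $f^n(z)\in(a,b)$ for some $z\in(a,b)$.
For this $z$ we have $h_{k+n}(z)=h_k(h_n(z))$, so if $k$ has the sign of
$n$, then so does $k+n$. Hence all multiples of a return time share its
sign, and any two return times $m,n$ have the same sign, namely that of
$mn$. Since $y_2$ is an iterated image of $y_1$, this sign is $+$.

Finally, let $y\in(a,b)$ and $f^n(y)\in B$, and put $v=h_n(y)\in(a,b)$.
Since $h_n(v)\ne v$, the map $r$ is not constant on the connected set
$f^n((a,b))$. This set therefore contains $v$. So $n$ is a return time, and
\eqref{e:dir} follows.
\end{proof}

This already gives Theorem~\ref{t:rec}. If $b\in\om^a(b)\sm\ol P$, apply
the lemma with $x=b$, so that $y_1=f^n(b)$ for some $n\ge1$. By continuity,
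points $y\in(a,b)$ close to $b$ satisfy $f^n(y)\in B$ and $r(f^n(y))<y$,
which contradicts \eqref{e:dir}.

We now come to the main step.

\begin{lem}\label{l:arc}
In case {\rm(B)}, $\om^a(x)\subset\ol{\pc(X)}$ for every $x\in X$.
\end{lem}

\begin{proof}
Suppose that $b\in\om^a(x)\sm\ol{\pc(X)}$, and take $[a,b]$ and $y_k$ from
Lemma~\ref{l:dir}. Let $F$ be the finite set consisting of $b$ and the
critical points lying in $X$. For each point of $F$ whose orbit meets $B$,
mark one point of that orbit in $B$. Choose $a'\in(a,b)$ greater than the
$r$-images of all marked points, and put $I=(a',b)$. By \eqref{e:dir}, the
orbit of a point of $I$ contains no marked point. Therefore
\begin{equation}\label{e:avoid}
y\in I,\quad f^n(y)\in B\quad\Longrightarrow\quad
y,f(y),\dots,f^n(y)\notin F.
\end{equation}

Let $n\ge1$ and let $(s,t)$, $s<t$, be a component of $I\cap f^{-n}(B)$.
We claim that
\begin{equation}\label{e:comp}
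f^n\text{ is injective on }[s,t],\qquad f^n(t)=b,\qquad s=a'.
\end{equation}
Injectivity follows from \eqref{e:avoid} and Lemma~\ref{l:lam}(1), applied
to the successive images of $[s,t]$. By continuity and \eqref{e:dir}, every
$w\in[s,t]$ satisfies $f^n(w)\in\ol B$ and $r(f^n(w))\ge w>a$, so that
$f^n(w)\in B\cup\{b\}$. Now $f^n(t)\notin B$: for $t<b$ this holds because
$(s,t)$ is a component, and for $t=b$ because $r(f^n(b))\ge b$. Hence
$f^n(t)=b$. If $s>a'$, then in the same way $f^n(s)=b$, contrary to
injectivity. This proves \eqref{e:comp}.

Since $s=a'$, whenever $f^n$ sends a point of $I$ into $B$, it sends all
smaller points of $I$ into $B$ too. Every point of $I$ is smaller than some
$y_k$, and $y_k$ visits $B$ infinitely often. So every point of $I$ visits
$B$ infinitely often, and by \eqref{e:avoid} it is never mapped to $b$.
Thus in \eqref{e:comp} we always have $t=b$.

Now take $y_k\in I$ and $n$ with $f^n(y_k)=y_{k+1}$. By what we have shown,
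$f^n$ fixes $b$ and is injective on $[y_k,b]$. As $y_{k+1}\in(y_k,b)$, this
contradicts Lemma~\ref{l:lam}(2).
\end{proof}

It remains to reach arbitrary limit points from those of arc type.

\begin{lem}\label{l:dense}
In case {\rm(B)}, let $x$ be a persistent cutpoint of $X$ with infinite
orbit. Then every $b\in\om(x)$ lies in the closure of the orbit of some
point $c\in\om^a(x)$.
\end{lem}

\begin{proof}
The points $x_n=f^n(x)$ are distinct, so after replacing $x$ by an iterated
image we may assume that none of them is critical. Being interior to an
arc, $x$ is a cutpoint of $J$, so $p^{-1}(x)$ contains two distinct points.
Their $\si^n$-images span a non-degenerate chord $\ell_n$ with ends in
$p^{-1}(x_n)$. Let $|\ell_n|$ be the distance in $\uc$ between these ends,
and call $\ell_n$ \emph{long} if $|\ell_n|\ge 1/(2d)$. If $\ell_n$ is not
long, then $|\ell_{n+1}|=d|\ell_n|$. Hence infinitely many $\ell_n$ are
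long.

Suppose that $t_k\to\infty$ and that the chords $\ell_{t_k}$ converge to a
chord with ends $\alpha\ne\beta$. Then $x_{t_k}$ converges to
$c=p(\alpha)=p(\beta)\in X$. At most one $x_n$ equals $c$, so after passing
to a subsequence all $x_{t_k}$ differ from $c$ and all $\ell_{t_k}$ lie
strictly on one side of the limit chord. Interchanging $\alpha$ and $\beta$
if necessary, we can write the ends of $\ell_{t_k}$ as
\begin{equation}\label{e:ends}
\alpha+u_k,\quad \beta-v_k,\qquad\text{where } u_k,v_k>0
\text{ and } u_k,v_k\to0 .
\end{equation}
For large $k$ these ends separate $\alpha+u_1$ from $\alpha$, and so
$x_{t_k}\in(x_{t_1},c)\subset X$ by Lemma~\ref{l:lam}(3). Thus
$c\in\om^a(x)$.

Now let $x_{n_k}\to b$ with $n_k\to\infty$. If $|\ell_{n_k}|\not\to0$, the
previous paragraph applies to a subsequence and we can take $c=b$. Assume
then that $|\ell_{n_k}|\to0$. For large $k$ let $t_k$ be the last time
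before $n_k$ at which the chord is long, and put $m_k=n_k-t_k$. Then
$t_k\to\infty$, and along a subsequence we obtain $\alpha$, $\beta$ and
$c\in\om^a(x)$ as above. By the choice of $t_k$,
\[
|\ell_{n_k}|=d^{m_k-1}|\ell_{t_k+1}|.
\]
So $|\ell_{t_k+1}|\to0$, which means that $\si(\alpha)=\si(\beta)$. Now
\eqref{e:ends} gives $|\ell_{t_k+1}|=d(u_k+v_k)$ for large $k$, whence
$d^{m_k}u_k<|\ell_{n_k}|\to0$. Thus the distance between
$\si^{m_k}(\alpha)$ and $\si^{m_k}(\alpha+u_k)$ tends to $0$. Their images
under the uniformly continuous map $p$ are $f^{m_k}(c)$ and $x_{n_k}$, so
$f^{m_k}(c)\to b$.
\end{proof}

We can now prove Theorem~\ref{t:main}. If the orbit of $x$ is finite, then
$\om(x)$ is a cycle of cutpoints of $X$ and we are done. Suppose that it is
infinite. By Lemma~\ref{l:lam}(1), $f$ is injective near each
$y\in\pc(X)$, so $f(y)$ is again interior to an arc of $X$. Hence $\pc(X)$
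and its closure are invariant. This closure contains $\om^a(x)$ by
Lemma~\ref{l:arc}, and therefore it contains $\om(x)$ by
Lemma~\ref{l:dense}. The remaining assertions are the case $X=J$.

Corollary~\ref{c:meas} follows much as in \cite{blo13}. By
Lemma~\ref{l:lam}(3), the Borel set $E$ of endpoints of $J$ satisfies
$E\subset f^{-n}(E)$ for all $n$, and these sets have equal measure. So the
restrictions of $\mu$ to $E$ and to $J\sm E$ are invariant, and almost
every cutpoint is persistent. By the Poincar\'e Recurrence Theorem almost
every point is recurrent, and Theorem~\ref{t:main} applies.

\end{document}
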